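\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\hatc}{\hat{\mathbb{C}}}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\area}{Area}

\newtheorem{theorem}{THEOREM}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\begin{document}

\title{Limits of Koebe maps along exhaustions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An exhaustion of a planar domain $\Omega$ by finitely connected domains gives rise, through Koebe's theorem, to a sequence of conformal maps onto circle domains. We determine all possible limits of such sequences. Every conformal map of $\Omega$ is a limit. If each hole of the approximating domains is required to meet the complement of $\Omega$, then a conformal map is a limit if and only if it sends the isolated complementary components to disks or points. We also characterize, by the vanishing of a capacity, the domains for which all limits of the latter kind map onto circle domains.

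The main ingredient is a construction that embeds the complement of a chain of almost tangent disks into $\Omega$ by stretching the gaps between the disks into long channels.
\end{abstract}

\maketitle

\section{Introduction}
A \textit{circle domain} is a domain in the Riemann sphere $\hatc$ whose complementary components are closed disks and points. Koebe proved that a finitely connected domain can be mapped conformally onto a circle domain, uniquely up to a M\"obius transformation, and he conjectured in 1908 that such a map exists for every domain \cite{Koe08}. The countably connected case is due to He--Schramm \cite{HS93}, with a second proof by Schramm \cite{Sch95}. A proof of the full conjecture was announced by OpenAI in 2026 \cite{Ope26}. See \cite{Nta26} for a survey.

These proofs uniformize approximations of the domain and pass to a limit, and the difficulty lies in finding out what the limit is. In this paper we answer that question for approximations from the inside.

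Let $\Omega\subsetneq\hatc$ be a domain. A subdomain $G\subset\Omega$ is \textit{bordered} if its boundary consists of finitely many disjoint Jordan curves in $\Omega$. The components of $\hatc\setminus G$ are its \textit{holes}, and $G$ is \textit{regular} if every hole meets $\hatc\setminus\Omega$. An \textit{exhaustion} of $\Omega$ is an increasing sequence $(\Omega_j)_{j\in\N}$ of bordered subdomains with union $\Omega$. It is \textit{regular} if every $\Omega_j$ is.

Fix distinct points $a_1,a_2,a_3\in\Omega$, and consider only subdomains containing them. The \textit{Koebe map} of a bordered subdomain is its unique conformal map onto a circle domain that fixes these points. We write $f_j$ for the Koebe map of $\Omega_j$. Let $\mathcal S(\Omega)$ be the compact space of all conformal maps of $\Omega$ into $\hatc$ that fix $a_1,a_2,a_3$, with the topology of locally uniform convergence. The sequence $(f_j)_{j\in\N}$ is normal, and its subsequential limits lie in $\mathcal S(\Omega)$.

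For parallel slits in place of circles, every exhaustion leads to a slit domain \cite{Cou50}. For circles this fails: Rajala \cite{Raj} found exhaustions for which the limit of $(f_j)_{j\in\N}$ does not map onto a circle domain. In the opposite direction, Ntalampekos and Rajala \cite{NR} solved a problem of Sullivan by showing that every circle domain has some exhaustion whose limit map has a circle domain as its image. They also showed that this limit is the identity when the boundary has area zero. Both phenomena are instances of the following theorem.

\begin{theorem}\label{theorem:all}
Let $\Omega\subsetneq\hatc$ be a domain. For every $f\in\mathcal S(\Omega)$ there is an exhaustion of $\Omega$ whose Koebe maps converge to $f$ locally uniformly. More generally, every non-empty closed subset of $\mathcal S(\Omega)$ is the set of subsequential limits of the Koebe maps of some exhaustion.
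\end{theorem}

Taking $f$ to be the identity on a circle domain gives \cite[Theorem 1.2]{NR}, with no assumption on the area. The exhaustions in \cite{NR} have quasiround holes; ours do not.

For simply connected $\Omega$, the exhaustions in Theorem \ref{theorem:all} must in general have holes contained in $\Omega$. Regular exhaustions exclude such holes, and for them there is exactly one obstruction. A component $p$ of $\hatc\setminus\Omega$ is \textit{isolated} if some neighborhood of $p$ meets no other component. Let $\hat f(p)$ be the component of $\hatc\setminus f(\Omega)$ corresponding to $p$, and set
$$
\mathcal S_0(\Omega)=\{f\in\mathcal S(\Omega): \hat f(p) \text{ is a disk or a point for every isolated } p\}.
$$

\begin{theorem}\label{theorem:regular}
Let $\Omega\subsetneq\hatc$ be a domain. A map $f\in\mathcal S(\Omega)$ is the limit of the Koebe maps of a regular exhaustion if and only if $f\in \mathcal S_0(\Omega)$. The sets of subsequential limits along regular exhaustions are precisely the non-empty closed subsets of $\mathcal S_0(\Omega)$.
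\end{theorem}

In particular, every domain has a single regular exhaustion from which each of its normalized conformal maps onto circle domains is obtained along a subsequence.

Our last theorem decides when the choice of a regular exhaustion is irrelevant for obtaining a circle domain. In Section \ref{section:capacity} we attach to each non-isolated component $p$ a conformally invariant number $\capa(p)$. It is the infimum of the energies of functions that separate $p$ from a fixed disk, where a function pays for its oscillation at isolated components and must be constant near the other ones.

\begin{theorem}\label{theorem:criterion}
For a domain $\Omega\subsetneq\hatc$ the following are equivalent.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item For every regular exhaustion, every subsequential limit of the Koebe maps sends $\Omega$ onto a circle domain.
\item $\capa(p)=0$ for every non-isolated component $p$ of $\hatc\setminus\Omega$.
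\end{enumerate}
Moreover, both statements fail for every circle domain with a non-isolated complementary disk.
\end{theorem}

These theorems settle the approximation problem, not the existence problem. They do not show that $\mathcal S(\Omega)$ contains a map onto a circle domain, and they neither use nor reprove the result of \cite{Ope26}. The proofs have three steps.

(1) In Section \ref{section:construction} we construct large subdomains whose Koebe maps are close to the identity. The construction is related to an idea of Bishop \cite{Bis07}, who joined two domains by thin channels and applied Koebe's theorem to obtain chains of circles in the welding problem. Here the chain is prescribed first, and the channels are used to distribute $\hatc\setminus\Omega$ among its disks. We also use Sibner's deformation of circle domains \cite{Sib68}. Theorems \ref{theorem:all} and \ref{theorem:regular} follow in Section \ref{section:limits}.

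(2) In Section \ref{section:capacity} we prove that $\capa(p)=0$ if and only if every map in $\mathcal S_0(\Omega)$ collapses $p$ to a point. The capacity combines Sario's capacity of a boundary component \cite{Sar54} with Schramm's transboundary extremal length \cite{Sch95}. When there are no isolated components, the statement is the classical criterion for weak boundary components; see \cite{SO69}.

(3) In Section \ref{section:deformation} we show that a non-isolated disk can be made non-round while all other disks stay round. This completes the proof of Theorem \ref{theorem:criterion}. Section \ref{section:example} contains an example.

\section{Construction of approximating domains}\label{section:construction}
We denote by $\mathcal C(\Omega)$ the set of components of $\hatc\setminus\Omega$, by $\sigma$ the spherical metric, and by $\mathbb D(z,r)$ an open Euclidean disk. A homeomorphism $f$ between domains extends to a homeomorphism $\hat f$ between the spaces obtained by collapsing each complementary component to a point; see \cite[Section 3]{NY20}. Hence $f$ preserves bordered subdomains, regularity, and isolation of components.

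We use two standard facts; see \cite[Chapter II]{AS60}. First, every compact subset of $\Omega$ lies in a regular subdomain. Its boundary may be taken to be smooth or, if $\infty\in\Omega$, to consist of edges of a square grid. Second, along any exhaustion the holes containing a given $p\in\mathcal C(\Omega)$ decrease to $p$. Note also that a hole with only finitely many elements of $\mathcal C(\Omega)$ contains only isolated ones.

\begin{proposition}\label{proposition:identity}
Let $\Omega\subsetneq\hatc$ be a domain, let $E\subset\Omega$ be a compact set containing $a_1,a_2,a_3$, and let $\varepsilon>0$. There is a bordered subdomain $G\supset E$ whose Koebe map $g$ satisfies
$$\sigma(g(z),z)<\varepsilon\quad\text{for all } z\in E.$$
If every isolated $p\in\mathcal C(\Omega)$ is a disk or a point, then $G$ can be chosen to be regular.
\end{proposition}

\subsection{Outline of the proof of Proposition \ref{proposition:identity}}
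We surround $\hatc\setminus\Omega$ by closed chains of tangent disks, and shrink the disks by a small amount $s$. The complement $D_s$ of the shrunken disks is a circle domain, so its Koebe map is the identity. However, $D_s$ is not contained in $\Omega$, because it includes the regions enclosed by the chains.

We therefore move each enclosed region, by a similarity, to a tiny copy inside $\Omega$. The copy is reconnected to the outer part of $D_s$ by thin channels in $\Omega$, one for each gap between consecutive disks. A gap of width $s$ is conformally a rectangle with aspect ratio about $s^{-1/2}$, and so is a channel of unit length and width $s^{1/2}$. Consequently, the new domain is the image of $D_s$ under a map whose dilatation is bounded independently of $s$ and is supported in the gaps. As $s\to0$ this dilatation has no effect, because the limit set of the reflection group of the chains has area zero.

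The channels may follow any route. If a chain encloses infinitely many components of $\hatc\setminus\Omega$, then the routes can be chosen so that every hole receives one of them.

\subsection{Reflection groups}
We need two classical facts. The first is due to Sibner \cite{Sib68}.

\begin{lemma}\label{lemma:sibner}
Let $\{Q_l\}$ be a finite or countable family of disjoint closed disks in $\hatc$, and let $R_l$ be the reflection in $\partial Q_l$. Let $\mu$ be measurable on $P=\hatc\setminus\bigcup_l Q_l$, with $\|\mu\|_\infty\leq (K-1)/(K+1)$. There is a $K$-quasiconformal homeomorphism $F$ of $\hatc$, fixing three prescribed points, that has Beltrami coefficient $\mu$ on $P$ and for which every $F\circ R_l\circ F^{-1}$ is a reflection in a circle. In particular, every $F(Q_l)$ is a disk.
\end{lemma}

\begin{proof}
The images of $P$ under distinct elements of the group generated by the maps $R_l$ are disjoint. Extend $\mu$ to these images so that it is invariant under the group, set $\mu=0$ elsewhere, and let $F$ be the normalized solution of the Beltrami equation. Then $F\circ R_l\circ F^{-1}$ is anticonformal and fixes the curve $F(\partial Q_l)$ pointwise, so it is a reflection.
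\end{proof}

\begin{lemma}\label{lemma:ahlfors}
Let $D$ be the complement of finitely many closed disks with disjoint interiors, and suppose that $D\neq\emptyset$. Let $\Gamma$ be the group generated by the reflections in their boundaries. Then $\bigcup_{T\in\Gamma}T(D)$ has full measure in $\hatc$.
\end{lemma}

Indeed, the hyperbolic planes spanned by the circles bound a finite-sided fundamental polyhedron for $\Gamma$. The complement of $\bigcup_{T\in\Gamma}T(D)$ consists of countably many circles and the limit set, and the limit set has area zero by Ahlfors's theorem for groups with such a polyhedron \cite{Ahl66}.

\subsection{Proof of Proposition \ref{proposition:identity}}
After a rotation of the sphere we may assume that $a_1=\infty$. We prove the two statements together, and refer to the second one as the \textit{regular case}.

Choose a regular subdomain containing $E$ that is bounded by edges of a square grid. In the regular case, discard each hole that contains only finitely many elements of $\mathcal C(\Omega)$. These elements are disks or points, and we replace them by slightly larger, pairwise disjoint closed disks inside the discarded hole. We call these the \textit{fixed disks}. Outside the regular case nothing is discarded and there are no fixed disks.

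Let $U_1,\dots,U_m$ be the remaining holes. If $m=0$, then the complement of the fixed disks is the required domain. So we assume that $m\geq1$.

By refining the grid, we may assume that it has vertex set $4\rho\mathbb Z^2$, and that the $2\rho$-neighborhood of $\bigcup_i\partial U_i$ misses $E$ and the fixed disks. The closed disks of radius $\rho$ centered at the points of $2\rho\mathbb Z^2\cap\bigcup_i\partial U_i$ are the \textit{chain disks}. Two of them are tangent if their centers are consecutive on one polygon $\partial U_i$, and they are disjoint otherwise. Each chain disk meets $\bigcup_i\partial U_i$ in exactly two radii.

Let $T_i\subset\partial U_i$ be the set of points of tangency, and let $T=\bigcup_iT_i$. For $t\in T_i$, let $\tau_t$ be the orientation-preserving Euclidean isometry with $\tau_t(0)=t$ that maps the upper half-plane, near $0$, into $U_i$. The two chain disks through $t$ are $\tau_t(\overline{\mathbb D}(\pm\rho,\rho))$.

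For each $i$ choose an orientation-preserving similarity $\psi_i$ with
$$\psi_i(U_i)\subset\Omega\cap\inter U_i,$$
and consider the annulus $A_i=(\inter U_i)\setminus\psi_i(U_i)$. Below we write $z=x+\mathrm iy$.

\begin{lemma}[Routes]\label{lemma:routes}
There are pairwise disjoint smooth arcs $\gamma_t\colon[0,1]\to\Omega$, $t\in T$, with the following properties for $t\in T_i$.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item $\gamma_t((0,1))\subset A_i$.
\item $\gamma_t(y)=\tau_t(\mathrm iy)$ for $y$ near $0$, and $\gamma_t(y)=\psi_i(\tau_t(\mathrm i(y-1)))$ for $y$ near $1$.
\end{enumerate}
In the regular case, each of the $\#T_i$ sectors into which these arcs cut $A_i$ contains a point of $\hatc\setminus\Omega$.
\end{lemma}

\begin{proof}
The points $t$ and $\psi_i(t)$, $t\in T_i$, occur in the same cyclic order on the two boundary curves of $A_i$. Hence there are disjoint smooth arcs in $\hatc$ satisfying (1) and (2). It remains to move them into $\Omega$.

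Take a regular subdomain with smooth boundary that contains $\partial U_i\cup\psi_i(U_i)$, and let $V_1,\dots,V_M$ be its holes in $A_i$. They cover $U_i\setminus\Omega$, and each of them meets $\hatc\setminus\Omega$. In the regular case $U_i$ contains infinitely many elements of $\mathcal C(\Omega)$, so we may arrange that $M\geq\#T_i$.

Choose disjoint closed disks $V_1',\dots,V_M'\subset A_i$ that miss the arcs. In the regular case, put at least one of them in each sector. By the disk theorem \cite[Chapter 8, \S3]{Hir76}, there is a diffeomorphism of $A_i$ that is the identity outside a compact set and maps $V_l'$ onto $V_l$ for every $l$. The images of the arcs have all the required properties.
\end{proof}

Extend $\gamma_t$ slightly beyond $[0,1]$ by the formulas in (2), and define
$$\Phi_t(x+\mathrm iy)=\gamma_t(y)-\mathrm ix\gamma_t'(y),\qquad |x|\leq\delta,\quad -\delta\leq y\leq1+\delta.$$
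For a sufficiently small $\delta>0$, which is fixed from now on, the maps $\Phi_t$ are smooth orientation-preserving embeddings into $\Omega$ with disjoint images. For $t\in T_i$ they satisfy
\begin{equation}\label{eq:tubes}
\begin{aligned}
\Phi_t(z)&=\tau_t(z) &&\text{if } |y|\leq\delta,\\
\Phi_t(z)&=\psi_i(\tau_t(z-\mathrm i)) &&\text{if } |y-1|\leq\delta,\\
\Phi_t(z)&\in A_i &&\text{if } 0<y<1.
\end{aligned}
\end{equation}

For small $s\geq0$, let $D_s$ be the complement of the fixed disks and of the chain disks, the latter with their radii reduced to $\rho-s$. For $s>0$ this is a finitely connected circle domain. Set
$$
h_s(y)=\rho-\sqrt{(\rho-s)^2-y^2},\qquad y_s=s^{1/4},\qquad w_s=h_s(y_s).
$$
For $s>0$ the \textit{neck} at $t\in T$ is
$$
N_t=\tau_t\big(\{|x|\leq h_s(y),\ |y|\leq y_s\}\big)=\overline{D_s}\cap\tau_t\big([-w_s,w_s]\times[-y_s,y_s]\big).
$$
As $s\to0$, it shrinks to the point $t$.

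\begin{lemma}[Stretching the necks]\label{lemma:embedding}
For all sufficiently small $s>0$ there is an embedding $\varphi_s\colon\overline{D_s}\to\Omega$ with the following properties.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item $\varphi_s$ is $K$-quasiconformal in $D_s$, with $K$ independent of $s$.
\item $\varphi_s$ is conformal in $D_s\setminus\bigcup_tN_t$ and is the identity on $E$.
\item $G_s=\varphi_s(D_s)$ is a bordered subdomain of $\Omega$. In the regular case it is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\{|x|\leq h_s(y),\ |y|\leq y_s\}$ define
$$
\theta_s(x+\mathrm iy)=\frac{w_sx}{h_s(y)}+\mathrm i\Big(-y_s+c_s\int_{-y_s}^y\frac{d\eta}{h_s(\eta)}\Big),
$$
where $c_s$ is chosen so that the imaginary part equals $1+y_s$ when $y=y_s$. Then $\theta_s$ is a diffeomorphism onto the rectangle $[-w_s,w_s]\times[-y_s,1+y_s]$. It is the identity on the end $y=-y_s$, and the translation by $\mathrm i$ on the end $y=y_s$.

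For $|y|\leq y_s$ we have $h_s(y)\simeq s+y^2$ and $|h_s'(y)|\leq1$, where $\simeq$ means comparability with constants independent of $s$. Therefore
$$
w_s\simeq s^{1/2},\qquad \int_{-y_s}^{y_s}\frac{d\eta}{h_s(\eta)}\simeq s^{-1/2},\qquad c_s\simeq s^{1/2}.
$$
Since
$$
D\theta_s=\frac{w_s}{h_s}\begin{pmatrix}1&-xh_s'/h_s\\0&c_s/w_s\end{pmatrix}
$$
and $|x|\leq h_s$, the dilatation of $\theta_s$ is bounded independently of $s$.

We define $\varphi_s$ on $\overline{D_s}$ by
$$
\varphi_s=\begin{cases}
\Phi_t\circ\theta_s\circ\tau_t^{-1}&\text{on } N_t,\\
\psi_i&\text{on the part of $U_i$ outside the necks},\\
\mathrm{id}&\text{elsewhere}.
\end{cases}
$$
The set $\overline{D_s}$ meets $\partial U_i$ only in the middle cross-sections of the necks. Thus the pieces of the definition meet only at the ends of the necks, and there they agree by \eqref{eq:tubes}. So $\varphi_s$ is continuous. Its values lie in $\Omega$, because $\hatc\setminus\Omega$ is covered by the interiors of the sets $U_i$ and of the fixed disks.

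The map is injective on each piece. Away from the necks, the images of the pieces lie in the disjoint sets $\psi_i(U_i)$ and $\hatc\setminus\bigcup_iU_i$. The \textit{channels} $\varphi_s(N_t)$ are pairwise disjoint. By \eqref{eq:tubes}, the channel at $t\in T_i$ consists of a part in $A_i$ and the two rectangles
$$
\tau_t([-w_s,w_s]\times[-y_s,0])\quad\text{and}\quad\psi_i(\tau_t([-w_s,w_s]\times[0,y_s])).
$$
By the second description of $N_t$, these rectangles contain no image of a point outside the necks. Hence $\varphi_s$ is an embedding, and $G_s$ is bordered. Statements (1) and (2) follow, since the finitely many maps $\Phi_t$ do not depend on $s$.

Consider now the regular case. Let $Q$ be a chain disk centered on $\partial U_i$, with points of tangency $t$ and $t'$. Let $S$ be the sector of $A_i$ adjacent to $Q$, which lies between $\gamma_t$ and $\gamma_{t'}$. The set
$$\overline S\cup(Q\setminus U_i)\cup\psi_i(Q\cap U_i)$$
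is a closed Jordan region that contains $S$ and meets no other sector and no fixed disk. Its boundary consists of $\gamma_t$, $\gamma_{t'}$, the outer arc of $\partial Q$, and the image under $\psi_i$ of the inner arc of $\partial Q$.

This boundary lies in $G_s$. Indeed, $\gamma_t$ and $\gamma_{t'}$ lie on the center lines of channels. Also $\partial Q\subset D_s$, and the parts of $\partial Q$ in the necks satisfy $|x|=h_0(y)<w_s$ in the local coordinates, so the corresponding parts of the two arcs lie inside the channels.

Pick a point of $\hatc\setminus\Omega$ in each sector and in each fixed disk. By the above, these points lie in distinct holes of $G_s$. Their number equals the number of complementary disks of $D_s$, which is the number of holes of $G_s$. Hence $G_s$ is regular.
\end{proof}

Apply Lemma \ref{lemma:sibner} to the complementary disks of $D_s$ and to the Beltrami coefficient of $\varphi_s$. We obtain a $K$-quasiconformal homeomorphism $F_s$ of $\hatc$ that fixes $a_1,a_2,a_3$. The map $F_s\circ\varphi_s^{-1}$ is conformal on $G_s$, fixes these points, and has the circle domain $F_s(D_s)$ as its image. So it is the Koebe map of $G_s$, and it equals $F_s$ on $E$. It remains to show that $F_s\to\mathrm{id}$ uniformly as $s\to0$.

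The normalized $K$-quasiconformal maps form a compact family. Let $F$ be the uniform limit of $F_s$ along a sequence $s\to0$; it is $K$-quasiconformal and fixes $a_1,a_2,a_3$. A compact subset of $D_0$ misses the necks for small $s$, so $F$ is conformal in $D_0$.

Let $\Gamma$ be the group generated by the reflections in the fixed disks and the chain disks. Each generator $R$ is the uniform limit of the corresponding reflections $R_s$ for $D_s$. Hence $F\circ R\circ F^{-1}$ is a uniform limit of the reflections $F_s\circ R_s\circ F_s^{-1}$, and is anticonformal. It follows that $F$ is conformal on the image of $D_0$ under every element of $\Gamma$.

By Lemma \ref{lemma:ahlfors}, the Beltrami coefficient of $F$ vanishes almost everywhere. Thus $F$ is a M\"obius transformation with three fixed points, and $F=\mathrm{id}$. Taking $G=G_s$ for a small $s$ completes the proof of Proposition \ref{proposition:identity}. \qed

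\section{Exhaustions and limit maps}\label{section:limits}
The next lemma is a form of Carath\'eodory's kernel theorem. We state it in a way that also covers the maps of Section \ref{section:capacity}.

\begin{lemma}\label{lemma:isolated}
Let $\Omega_j\subset\Omega$ be domains such that each compact subset of $\Omega$ lies in $\Omega_j$ for large $j$. Let $f_j$ be conformal on $\Omega_j$, and suppose that $f_j\to f\in\mathcal S(\Omega)$ locally uniformly. Let $V$ be an open Jordan region with $\partial V\subset\Omega$ and $V\setminus\Omega=p\in\mathcal C(\Omega)$. Suppose that, for large $j$, the set $V$ contains exactly one $p_j\in\mathcal C(\Omega_j)$, and that $Q_j=\hat f_j(p_j)$ is a disk or a point. Then $\hat f(p)$ is a disk or a point.
\end{lemma}

\begin{proof}
After passing to a subsequence, $Q_j$ converges in the Hausdorff sense to a set $Q$. If $J\subset V\cap\Omega$ is a Jordan curve surrounding $p$, then $f_j(J)$ surrounds $Q_j$ for large $j$. Letting $j\to\infty$ and then shrinking $J$, we obtain $Q\subset\hat f(p)$. In particular $Q\neq\hatc$, so $Q$ is a disk or a point.

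Suppose that $Q\neq\hat f(p)$. The connected set $\hatc\setminus Q$ meets both $\hat f(p)$ and $f(\Omega)$, so it contains a point $w\in\partial\hat f(p)$. The set $f_j(V\cap\Omega_j)$ is the Jordan region bounded by $f_j(\partial V)$, with $Q_j$ removed. Hence it contains a fixed open disk $\Delta$ centered at $w$ for all large $j$.

The maps $f_j^{-1}\colon\Delta\to V$ form a normal family. A subsequential limit $g$ agrees with $f^{-1}$ on the non-empty open set $\Delta\cap f(\Omega)$, so it is not constant. By Hurwitz's theorem $g(\Delta)\subset\Omega$. Then $f\circ g=\mathrm{id}$ on $\Delta$, and $w\in f(\Omega)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{theorem:all} and \ref{theorem:regular}]
Let $(\Omega_j)_{j\in\N}$ be a regular exhaustion, and let $p\in\mathcal C(\Omega)$ be isolated. Choose $V$ as in Lemma \ref{lemma:isolated}. Once $\partial V\subset\Omega_j$, every hole of $\Omega_j$ in $V$ must contain $p$, so there is exactly one such hole. By the lemma, every subsequential limit of the Koebe maps lies in $\mathcal S_0(\Omega)$. The set of these limits is non-empty and closed. In particular, $\mathcal S_0(\Omega)\neq\emptyset$.

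Conversely, let $\mathcal F\subset\mathcal S(\Omega)$ be non-empty and closed. Choose a sequence $(g_j)_{j\in\N}$ in $\mathcal F$ in which each member of a countable dense subset appears infinitely often. Choose also increasing compact sets $E_j\ni a_1,a_2,a_3$ whose interiors cover $\Omega$.

Set $\Omega_0=\emptyset$, and suppose that $\Omega_{j-1}$ has been defined. Apply Proposition \ref{proposition:identity} to the domain $g_j(\Omega)$, the compact set $g_j(E_j\cup\overline{\Omega_{j-1}})$, and $\varepsilon=1/j$. We obtain a subdomain $G$ with Koebe map $g$, and we set $\Omega_j=g_j^{-1}(G)$. Its Koebe map is $f_j=g\circ g_j$, so
$$\sigma(f_j(z),g_j(z))<1/j\quad\text{for } z\in E_j.$$
Thus $(\Omega_j)_{j\in\N}$ is an exhaustion, and $\mathcal F$ is the set of subsequential limits of $(f_j)_{j\in\N}$. If $\mathcal F=\{f\}$, then $f_j\to f$. If $\mathcal F\subset\mathcal S_0(\Omega)$, then the second part of Proposition \ref{proposition:identity} applies at every step, and the exhaustion can be taken to be regular.
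\end{proof}

\section{Capacity of a complementary component}\label{section:capacity}
Call a hole of a regular subdomain \textit{large} if it contains infinitely many elements of $\mathcal C(\Omega)$. A locally Lipschitz function $u\colon\Omega\to\mathbb R$ is a \textit{test function} if there is a regular subdomain such that $u$ is constant on $U\cap\Omega$ for each of its large holes $U$. For $q\in\mathcal C(\Omega)$, let $\osc(u,q)$ be the infimum of $\diam u(V\cap\Omega)$ over all neighborhoods $V$ of $q$. The \textit{energy} of a test function is
$$
\mathcal E(u)=\int_\Omega|\nabla u|^2\,dA+\sum_{q\in\mathcal C(\Omega)}\osc(u,q)^2.
$$
Only the finitely many components outside the large holes contribute to the sum.

Fix a closed Jordan region $B\subset\Omega$ with smooth boundary. For a non-isolated $p\in\mathcal C(\Omega)$ we define
$$
\capa(p)=\inf\{\mathcal E(u): u \text{ is a test function},\ u=0\text{ on }B,\ u=1\text{ near }p\}.
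$$
This number is unchanged when a conformal map is applied to $\Omega$, $B$, and $p$. By the next theorem, its vanishing does not depend on $B$.

\begin{theorem}\label{theorem:capacity}
Let $p\in\mathcal C(\Omega)$ be non-isolated. Then $\capa(p)=0$ if and only if $\hat f(p)$ is a point for every $f\in\mathcal S_0(\Omega)$.
\end{theorem}

Changing the points $a_k$ only changes the maps in $\mathcal S_0(\Omega)$ by M\"obius transformations. Since $\mathcal S_0(\Omega)\neq\emptyset$, conformal invariance lets us assume throughout this section that the isolated components of $\hatc\setminus\Omega$ are disks or points, and that $a_1=\infty\in\inter B$.

\subsection{Non-degenerate components}
Suppose that $\hat f(p)$ is not a point for some $f\in\mathcal S_0(\Omega)$. We show that $\capa(p)>0$. Replacing $\Omega$ by $f(\Omega)$ and rotating, we may assume that $p$ projects onto an interval of length $d>0$ on the imaginary axis. Choose $L$ with $\hatc\setminus B\subset\mathbb D(0,L)$.

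Let $u$ be a competitor for $\capa(p)$, extended by constants to the large holes. It is then locally Lipschitz outside finitely many disks and points $q_1,\dots,q_n$. Each horizontal line $\ell$ that meets $p$ contains a segment joining $B$ to $p$. Hence, for almost every such line,
$$
1\leq\int_{\ell\cap\Omega}|\nabla u|\,ds+\sum_{q_l\cap\ell\neq\emptyset}\osc(u,q_l).
$$
The gradient vanishes outside $\mathbb D(0,L)$, and $\sum_l(\diam q_l)^2\leq4L^2$. Integrating over the lines and using the Cauchy--Schwarz inequality, we obtain $d\leq3L\,\mathcal E(u)^{1/2}$. Thus $\capa(p)>0$.

\subsection{Components of positive capacity}
Suppose that $c=\capa(p)>0$. The idea is to choose the conformal structure of the large holes so that the extremal flow towards $p$ crosses them at almost no cost.

Let $G\supset B\cup\{a_1,a_2,a_3\}$ be a regular subdomain with smooth boundary. Let $U_0,\dots,U_n$ be its large holes, with $p\subset U_0$, and put $U=U_1\cup\dots\cup U_n$. Let $Q_1,\dots,Q_m$ be the non-degenerate elements of $\mathcal C(\Omega)$ outside the large holes. They are disks.

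\begin{lemma}\label{lemma:filling}
There is a quasiconformal homeomorphism $F$ of $\hatc$ that fixes $a_1,a_2,a_3$, is conformal outside $U\cup\bigcup_lQ_l$, and maps each $Q_l$ onto a disk, with the following property. Every Lipschitz function $\eta$ on $\hatc$ with $\eta=0$ on $F(B)$ and $\eta=1$ on $F(U_0)$ satisfies
\begin{equation}\label{eq:lower}
\int_{\mathbb C}|\nabla\eta|^2\,dA+\sum_{l=1}^m\big(\diam\eta(F(Q_l))\big)^2\geq\frac c2.
\end{equation}
\end{lemma}

\begin{proof}
Consider the bounded smooth domain $X=\hatc\setminus(B\cup U_0\cup U\cup\bigcup_lQ_l)$. For $w\in W^{1,2}(X)$, let $o_l(w)\in[0,\infty]$ be the essential oscillation of the trace of $w$ on $\partial Q_l$, and set
$$I(w)=\int_X|\nabla w|^2\,dA+\sum_lo_l(w)^2.$$
Let $\mathcal W$ be the set of $w\in W^{1,2}(X)$ whose trace is $0$ on $\partial B$, is $1$ on $\partial U_0$, and is constant on each $\partial U_k$, $k\geq1$. On this closed affine space $I$ is convex, lower semicontinuous, coercive, and not identically infinite. Let $u$ be a minimizer.

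The function $u$ is harmonic in $X$ and smooth up to $\partial B$ and the curves $\partial U_k$. By the maximum principle, $\osc(u,Q_l)\leq o_l(u)$. Extending $u$ by constants to $B$ and the large holes gives a competitor for $\capa(p)$. Hence
\begin{equation}\label{eq:cI}
c\leq I(u).
\end{equation}

Varying the constant value on $\partial U_k$ shows that $\int_{\partial U_k}{*du}=0$ for $k\geq1$. So there is a smooth function $v$ on $U$ with $dv={*du}$ along $\partial U$. Choose $K\geq1$ with $\int_U|\nabla v|^2\,dA\leq Kc$. Define
$$\mu=\frac{K-1}{K+1}\,\frac{v_{\bar z}}{v_z}\quad\text{on } U\cap\{\nabla v\neq0\},$$
and $\mu=0$ elsewhere outside the disks $Q_l$. Let $F$ be given by Lemma \ref{lemma:sibner}. At almost every point of $U$ where $\nabla v\neq0$, the differential of $F$ stretches the direction of $\nabla v$ by $K$ times as much as the orthogonal direction. Therefore
\begin{equation}\label{eq:cheap}
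\int_{F(U)}|\nabla(v\circ F^{-1})|^2\,dA=\frac1K\int_U|\nabla v|^2\,dA\leq c.
\end{equation}

Let $\eta$ be as in the statement. The function $w=\eta\circ F$ is continuous and belongs to $W^{1,2}(\hatc)$. Let $\chi$ be a smooth function that equals $1$ near $U$ and vanishes near $B\cup U_0\cup\bigcup_lQ_l$. Then $w'=(1-\chi)w\in\mathcal W$. For $0<t<1$ we have
$$I(u)\leq I((1-t)u+tw')\quad\text{and}\quad o_l((1-t)u+tw')\leq(1-t)o_l(u)+t\,o_l(w).$$
Combining these inequalities and differentiating at $t=0$ gives
\begin{equation}\label{eq:variation}
I(u)\leq\int_X\nabla u\cdot\nabla((1-\chi)w)\,dA+\sum_lo_l(u)o_l(w).
\end{equation}
By Stokes' theorem, a change of variables, and \eqref{eq:cheap},
$$
\Big|\int_X\nabla u\cdot\nabla(\chi w)\,dA\Big|=\Big|\int_{\partial U}w\,dv\Big|=\Big|\int_{F(U)}d\eta\wedge d(v\circ F^{-1})\Big|\leq c^{1/2}\|\nabla\eta\|_{L^2(F(U))}.
$$
Also $\|\nabla w\|_{L^2(X)}=\|\nabla\eta\|_{L^2(F(X))}$, because $F$ is conformal in $X$. Let $\Lambda$ be the left-hand side of \eqref{eq:lower}. Then \eqref{eq:variation} and the Cauchy--Schwarz inequality give
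$$I(u)\leq(I(u)+c)^{1/2}\Lambda^{1/2}.$$
By \eqref{eq:cI}, it follows that $\Lambda\geq I(u)/2\geq c/2$.
\end{proof}

Let $(G_j)_{j\in\N}$ be a regular exhaustion with smooth boundaries and $B\subset G_1$. Let $F_j$ be the map of Lemma \ref{lemma:filling} for $G_j$. It is conformal on the domain $\Omega_j\supset G_j$ obtained by removing the large holes of $G_j$ from $\Omega$. After passing to a subsequence, $F_j$ converges locally uniformly in $\Omega$ to some $f\in\mathcal S(\Omega)$. Each isolated component is eventually alone in its hole, and then $F_j$ maps it onto a disk or a point. By Lemma \ref{lemma:isolated}, $f\in\mathcal S_0(\Omega)$.

We claim that $\hat f(p)$ is not a point. The estimate below follows the use of disjoint annuli in \cite[Section 3]{NR}. Suppose that $\hat f(p)=\{z_0\}$, and let $N\in\N$. There are arbitrarily small Jordan curves in $f(\Omega)$ surrounding $z_0$. Hence we can choose, in turn, Jordan curves $J_0,\dots,J_N\subset\Omega$ surrounding $p$ and radii $r_1>\dots>r_N$ so that $J_0$ separates $B$ from $p$ and, for $1\leq k\leq N$,
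\begin{equation}\label{eq:separation}
f(J_{k-1})\text{ surrounds }\overline{\mathbb D}(z_0,r_k)\quad\text{and}\quad f(J_k)\subset\mathbb D(z_0,r_k/2).
\end{equation}
Fix $j$ so large that $G_j$ contains these curves and \eqref{eq:separation} holds with $F_j$ in place of $f$. We use the notation $U_0$ and $Q_l$ for $G=G_j$.

Let $Z_k=\{r_k/2\leq|z-z_0|\leq r_k\}$. The disks $F_j(Q_l)$ miss the curves $F_j(J_k)$, so each of them meets at most one annulus $Z_k$. Moreover, $F_j(B)$ lies outside $\mathbb D(z_0,r_1)$, and $F_j(U_0)\subset\mathbb D(z_0,r_N/2)$. Thus Lemma \ref{lemma:filling} applies to
$$
\eta=\frac1N\sum_{k=1}^N\eta_k,\qquad\text{where}\quad\eta_k(z)=\min\Big\{1,\max\Big\{0,\,2-\frac{2|z-z_0|}{r_k}\Big\}\Big\}.
$$

We have $\int|\nabla\eta_k|^2\,dA=3\pi$. If a disk $F_j(Q_l)$ meets $Z_k$, set $d_l=\min\{\diam F_j(Q_l),r_k\}$. The oscillation of $\eta_k$ on this disk is at most $2d_l/r_k$, and the disk contains a disk of diameter $d_l$ that lies in $\overline{\mathbb D}(z_0,2r_k)$. Comparing areas, we get $\sum d_l^2\leq16r_k^2$, where the sum is over the disks meeting $Z_k$. On all other disks $\eta_k$ is constant. Hence the left-hand side of \eqref{eq:lower} is at most $(3\pi+64)/N$. For large $N$ this contradicts \eqref{eq:lower}. The proof of Theorem \ref{theorem:capacity} is complete. \qed

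\section{Deformation of non-isolated disks}\label{section:deformation}
Theorem \ref{theorem:capacity} produces a non-degenerate component, but this component might happen to be round. The next proposition removes that possibility.

\begin{proposition}\label{proposition:deform}
Let $D$ be a circle domain, and let $b\in\mathcal C(D)$ be a disk. There is a quasiconformal homeomorphism $F$ of $\hatc$, conformal in $D$, that maps every other element of $\mathcal C(D)$ onto a disk or a point, and for which $F(b)$ is not a disk.
\end{proposition}

\begin{proof}
We may assume that $b$ is the closed unit disk. Let $A(x+\mathrm iy)=2x+\mathrm iy$. Apply Lemma \ref{lemma:sibner} to the disks of $\mathcal C(D)$ other than $b$, with $\mu$ equal to the Beltrami coefficient of $A$ on $b$ and to zero elsewhere. We obtain a $2$-quasiconformal map $F$ that has all the stated properties, except possibly the last one.

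Suppose that $F(b)$ is a disk, and let $R$ and $R^*$ be the reflections in $\partial b$ and $\partial F(b)$. Consider the homeomorphism
$$g=A\circ F^{-1}\circ R^*\circ F\circ R\colon b\to A(b).$$
It agrees with $A$ on $\partial b$. Since $A\circ F^{-1}$ is conformal in the interior of $F(b)$, the pointwise dilatation of $g$ satisfies $K_g\leq2$ almost everywhere. Moreover, $K_g=1$ on the non-empty open set $R(D)\subset b$.

Integration along horizontal chords gives $\int_b\operatorname{Re}g_x\,dA=2\pi$. Hence, with $J_g$ denoting the Jacobian,
$$
4\pi^2\leq\pi\int_b|g_x|^2\,dA\leq\pi\int_bK_gJ_g\,dA<2\pi\area(A(b))=4\pi^2.
$$
This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:criterion}]
By Theorem \ref{theorem:regular}, statement (1) says that every map in $\mathcal S_0(\Omega)$ has a circle domain as its image. If (2) holds, then by Theorem \ref{theorem:capacity} such a map sends every non-isolated component to a point. So (1) holds.

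Suppose that (2) fails. By Theorem \ref{theorem:capacity} there are $f\in\mathcal S_0(\Omega)$ and a non-isolated $p$ such that $\hat f(p)$ is not a point. If $f(\Omega)$ is not a circle domain, then (1) fails. Otherwise, apply Proposition \ref{proposition:deform} to $D=f(\Omega)$ and $b=\hat f(p)$. Since $p$ is not isolated, $F\circ f$ belongs to $\mathcal S_0(\Omega)$ after a M\"obius normalization, and its image is not a circle domain. Again (1) fails.

Finally, suppose that $\Omega$ is a circle domain with a non-isolated disk $p$. The identity belongs to $\mathcal S_0(\Omega)$, so $\capa(p)>0$ by Theorem \ref{theorem:capacity}.
\end{proof}

\section{The effect of one sequence of punctures}\label{section:example}
Let $\Delta$ be the complement of the closed unit disk in $\hatc$, and let
$$\Omega=\Delta\setminus\{1+1/n:n\in\N\}.$$
Both are circle domains, and by \cite{HS93} the identity is the only normalized conformal map of either one onto a circle domain.

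Since $\mathcal S_0(\Delta)=\{\mathrm{id}\}$, the Koebe maps of every regular exhaustion of $\Delta$ converge to the identity. In $\Omega$, on the other hand, the only isolated components are the punctures. Hence the restriction to $\Omega$ of every normalized conformal map of $\Delta$ lies in $\mathcal S_0(\Omega)$.

By Theorem \ref{theorem:regular}, the regular exhaustions of this one countably connected domain therefore produce, up to M\"obius normalization, the Riemann map from $\Delta$ onto every simply connected domain with more than one boundary point. A single regular exhaustion produces all of these maps along subsequences.

\begin{thebibliography}{Ope26}

\bibitem[Ahl66]{Ahl66} L. V. Ahlfors, \textit{Fundamental polyhedrons and limit point sets of Kleinian groups}, Proc. Nat. Acad. Sci. U.S.A. \textbf{55} (1966), 251--254.

\bibitem[AS60]{AS60} L. V. Ahlfors and L. Sario, \textit{Riemann surfaces}, Princeton University Press, 1960.

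\bibitem[Bis07]{Bis07} C. J. Bishop, \textit{Conformal welding and Koebe's theorem}, Ann. of Math. (2) \textbf{166} (2007), 613--656.

\bibitem[Cou50]{Cou50} R. Courant, \textit{Dirichlet's principle, conformal mapping, and minimal surfaces}, Interscience, 1950.

\bibitem[HS93]{HS93} Z.-X. He and O. Schramm, \textit{Fixed points, Koebe uniformization and circle packings}, Ann. of Math. (2) \textbf{137} (1993), 369--406.

\bibitem[Hir76]{Hir76} M. W. Hirsch, \textit{Differential topology}, Springer, 1976.

\bibitem[Koe08]{Koe08} P. Koebe, \textit{\"Uber die Uniformisierung beliebiger analytischer Kurven III}, Nachr. Ges. Wiss. G\"ottingen (1908), 337--358.

\bibitem[Nta26]{Nta26} D. Ntalampekos, \textit{Uniformization problems in the plane: A survey}, arXiv:2603.15098.

\bibitem[NR]{NR} D. Ntalampekos and K. Rajala, \textit{Exhaustions of circle domains}, arXiv:2312.06840.

\bibitem[NY20]{NY20} D. Ntalampekos and M. Younsi, \textit{Rigidity theorems for circle domains}, Invent. Math. \textbf{220} (2020), 129--183.

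\bibitem[Ope26]{Ope26} OpenAI, \textit{Koebe's circle-domain conjecture}, preprint (2026), github.com/openai/math.

\bibitem[Raj]{Raj} K. Rajala, \textit{Uniformization of planar domains by exhaustion}, J. Anal. Math. (2025).

\bibitem[Sar54]{Sar54} L. Sario, \textit{Capacity of the boundary and of a boundary component}, Ann. of Math. (2) \textbf{59} (1954), 135--144.

\bibitem[SO69]{SO69} L. Sario and K. Oikawa, \textit{Capacity functions}, Springer, 1969.

\bibitem[Sch95]{Sch95} O. Schramm, \textit{Transboundary extremal length}, J. Anal. Math. \textbf{66} (1995), 307--329.

\bibitem[Sib68]{Sib68} R. J. Sibner, \textit{Remarks on the Koebe Kreisnormierungsproblem}, Comment. Math. Helv. \textbf{43} (1968), 289--295.

\end{thebibliography}
\end{document}
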